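\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\atyp}{atyp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
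\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\title{Cuspidal modules of basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the category of cuspidal modules over a basic classical Lie superalgebra whose even part has a simple factor of type $A$. Every block, of any atypicality, is the module category of a symmetric order whose trace form is an explicit product over the roots. We determine the representation type of every block and present each tame block by a quiver with relations. In particular, we classify all indecomposable cuspidal modules over $\osp(3|2n)$, $n\ge2$, and over $\osp(5|2)$. We also show that the injective objects come from twisted localization.
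\end{abstract}

\maketitle

\section{Introduction}

A weight module over a Lie superalgebra $\fg=\fg_0\oplus\fg_1$ is \emph{cuspidal} if its weight spaces are finite-dimensional and all root vectors of $\fg_0$ act on it bijectively. The theory of weight modules rests on these modules. By \cite{F} and \cite{DMP}, parabolic induction produces all simple weight modules with finite multiplicities from cuspidal modules over Levi subalgebras. Mathieu \cite{M} obtained the simple cuspidal modules of reductive Lie algebras as twisted localizations of bounded highest weight modules. His method was carried over to superalgebras in \cite{Gr}. The required highest weight modules were found in \cite{H} and \cite{FGG} and, for the remaining basic classical Lie superalgebras, by Gorelik and Grantcharov \cite{GG}.

For Lie algebras one also knows how the simple cuspidal modules are glued together. The category is semisimple for $\fsp_{2n}$, $n\ge2$, see \cite{BKLM}. For $\fsl_N$, Grantcharov and Serganova \cite{GS} presented every block by a quiver with relations, and Mazorchuk and Stroppel \cite{MS} recognized the answer as a deformation of a Brauer tree algebra. Gorelik's equivalence \cite{G2} transfers these results to strongly typical blocks of a Lie superalgebra, but it does not reach atypical blocks. The paper \cite{GG} proposes the study of the category of bounded modules as the next step, and predicts that its injective objects arise from twisted localization.

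The purpose of this paper is to take this step for cuspidal modules. We work slightly more generally. We fix a set $J$ of simple factors of $\fg_0$ and consider the category $\cC_J$ of modules which are cuspidal over the factors in $J$ and locally finite over the others. We denote by $r$ the number of factors of type $A$ in $J$, and we assume $r\ge1$.

Theorem~\ref{main1} shows that each block of $\cC_J$ is the category of finite length modules over a symmetric order, defined over a power series ring in $r$ variables. It also computes the trace form of this order. Corollary~\ref{inj} confirms the prediction of \cite{GG} for $\cC_J$. Our main result is Theorem~\ref{main2}, which gives the representation type of every block. All blocks are wild if $r\ge2$. If $r=1$, the type depends on an integer $\kappa$, which equals the atypicality or exceeds it by one. A block is wild exactly when $\kappa\ge2$. Every other block is described by $\C[[t]]$ or by one of three explicit families of quivers with relations, and its indecomposable modules are strings and bands. Section~\ref{examples} spells this out for the individual superalgebras.

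The integer $\kappa$ plays the role of the defect of a character in Brauer's modular theory. Our treatment of $\kappa=1$ follows the theory of blocks of defect one \cite{B}, in the form developed for orders and Hecke algebras in \cite{R} and \cite{Ge}. The trace is a version of the modified traces of \cite{GKP}, and we compute it with Gorelik's ghost element \cite{G1}. A related symmetry of projective-injective modules in category $\cO$ appears in \cite{MM}.

We do not give generators and relations for the wild blocks. We also leave aside the case $r=0$. For cuspidal modules this excludes only $\osp(m|2n)$ with $m=1,2,5$ and $n\geq2$, apart from superalgebras with abelian even part.

\section{Preliminaries}

Throughout, $\fg$ is one of
$$\fsl(m|n),\ m\ne n,\quad \fgl(n|n),\quad \osp(m|2n),\quad D(2,1,a),\quad F(4),\quad G(3).$$
We refer to \cite{Mu} for the standard facts about these superalgebras.

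\subsection{Notation}
We fix a triangular decomposition of $\fg_0$, with Cartan subalgebra $\fh$, and a compatible one of $\fg$. We write $\Delta_0,\Delta_1$ for the even and odd roots, $Q$ and $Q_0$ for the root lattices of $\fg$ and $\fg_0$, $W$ for the Weyl group, $r_\alpha$ for the reflections, and $\rho=\rho_0-\rho_1$. We set
$$\overline\Delta_0:=\{\alpha\in\Delta_0\mid \alpha/2\notin\Delta_1\},\qquad
\overline\Delta_1:=\{\beta\in\Delta_1\mid(\beta,\beta)=0\},$$
$$d_0(\lambda):=\prod_{\alpha\in\Delta_0^+}(\lambda,\alpha),\qquad d_1(\lambda):=\prod_{\beta\in\Delta_1^+}(\lambda,\beta),\qquad
d(\lambda):=\frac{\prod_{\alpha\in\overline\Delta_0^+}(\lambda,\alpha)}{\prod_{\beta\in\overline\Delta_1^+}(\lambda,\beta)}.$$
Thus $d$ is a constant multiple of $d_0/d_1$. The letter $E$ always denotes a finite-dimensional semisimple $\fg_0$-module, and $\Ind$ is induction from $\fg_0$ to $\fg$.

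The parity of roots extends to a homomorphism $Q\to\Z/2$. For modules supported in a given coset of $Q$, we let the parity of a vector be a fixed function of its weight. This loses only the parity shift of each block. We denote the parity operator by $\sigma$.

\emph{All highest weights are shifted.} Thus $L(\lambda)$ is the simple $\fg$-module of highest weight $\lambda-\rho$, and $L_0(\mu)$ is the simple $\fg_0$-module of highest weight $\mu-\rho_0$. An even root $\alpha$ is \emph{integral} for $L(\lambda)$ if $(\lambda-\rho,\alpha^\vee)\in\Z$. The \emph{atypicality} $\atyp\lambda$ is the largest number of pairwise orthogonal roots in $\overline\Delta_1^+$ which are orthogonal to $\lambda$. It depends only on the central character. We use two standard properties of the root system.

(R1) If $\alpha\in\overline\Delta_0$ and $(\lambda,\alpha)=0$, then $\alpha$ is integral for $L(\lambda)$.

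(R2) If $\beta,\beta'\in\overline\Delta_1$ and $(\beta,\beta')\ne0$, then $\beta'=\pm r_\alpha\beta$ for a root $\alpha\in\overline\Delta_0$ proportional to $\beta+\beta'$ or to $\beta-\beta'$.

\subsection{Characters}\label{chars}
Set
$$D_0:=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad D_1:=\prod_{\beta\in\Delta_1^+}(e^{\beta/2}+e^{-\beta/2}).$$
For a module $M$ in category $\cO$, the \emph{numerator} $\num M:=D_0\ch M$ is a finite sum. The Verma module with quotient $L(\lambda)$ has numerator $e^\lambda D_1$.

\emph{Linkage} is the equivalence relation generated by $\lambda\sim r_\alpha\lambda$ for integral $\alpha$, and by $\lambda\sim\lambda+\beta$ for $\beta\in\overline\Delta_1$ with $(\lambda,\beta)=0$. The composition factors of a Verma module have linked highest weights. Hence simple modules with unlinked highest weights have no extensions, even if $\fh$ is allowed to act non-semisimply. There are no self-extensions of simple modules in $\cO$. All this holds over any field containing $\C$.

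\subsection{Category $\cC_J$}
Let $\fk_i$ be the simple factors of $\fg_0$, and fix a set $J$ of indices. We denote by $\cC_J=\cC_J(\fg)$ the category of finite length weight modules with finite multiplicities on which the root vectors of $\fk_i$ act bijectively for $i\in J$ and locally nilpotently for $i\notin J$. The category $\cC_J(\fg_0)$ is defined in the same way. Restriction, $\Ind$ and $-\otimes E$ preserve these categories.

By \cite{F} we may assume that each $\fk_i$, $i\in J$, is isomorphic to $\fsl_N$, $N\ge2$, or to $\fsp_{2n}$, $n\ge2$. Let $J_A\subset J$ index the factors of the first kind. We assume $r:=|J_A|\ge1$, and set
$$R:=\C[[t_i\mid i\in J_A]].$$
We denote by $\fm$ the maximal ideal of $R$ and by $K$ its field of fractions.

A \emph{family} is a weight module $P$ with a commuting action of $R$, such that the weight spaces are finitely generated over $R$ and $P/\fm P\in\cC_J$. Homomorphisms of families are required to be $\fm$-adically continuous, but they need not be $R$-linear. We call $P$ \emph{projective} if $\Hom(P,-)$ is exact on $\cC_J$. The functors $\Ind$ and $-\otimes E$ have exact right adjoints, so they preserve projectivity. We write $P_K:=P\otimes_RK$.

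\subsection{Twisted localization}
Let $f_1,f_2,\dots$ be commuting negative root vectors of $\fg_0$. For a vector $\xi$ of scalars, the operator $u\mapsto f^{-\xi}uf^{\xi}$ on the localized enveloping algebra is defined by polynomial interpolation from integer $\xi$. The \emph{twisted localization} $\cD M$ is the module $M[f^{-1}]$ twisted by this automorphism, see \cite{M}. We allow $\xi$ to have entries in $R$. The functor $\cD$ is exact, preserves central characters, and commutes with restriction, $\Ind$ and $-\otimes E$.

We write $M^\vee$ for the restricted dual of $M$ with respect to the Chevalley anti-automorphism $u\mapsto u^t$.

\begin{lem}\label{loc}
Let $L$ be a simple highest weight module with bounded weight multiplicities. Assume that $\cD L\ne0$ and that the root vectors in the $\fsl_2$-triple of each $f_j$ act on $\cD L$ bijectively. Then $\cD L$ is absolutely simple and $(\cD L)^\vee\cong\cD L$.
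\end{lem}
\begin{proof}
The weight spaces of $\cD L$ are finite-dimensional, so the $f_j$ act bijectively on every submodule. A nonzero submodule is therefore a submodule of $L[f^{-1}]$ over the localized algebra. It meets $L$, so it is everything.

Let $u\in U(\fg)^{\fh}$. On a fixed weight space of $L[f^{-1}]$, the trace of $f^{-\xi}(u-u^t)f^\xi$ is a polynomial in $\xi$. For large integer $\xi$ it is the trace of $u-u^t$ on a weight space of $L$, which vanishes because $L^\vee\cong L$. So it vanishes for all $\xi$. Thus $\cD L$ and its dual have isomorphic weight spaces as $U(\fg)^{\fh}$-modules, and these determine a simple weight module.
\end{proof}

\section{Cuspidal modules of the even part}

\subsection{Modules of degree one}\label{degone}
For $\fk=\fsl_N$ and $\mu\in(\C\setminus\Z)^N$, let $F(\mu)$ be the span of the monomials $x^{\mu+a}$ with $a\in\Z^N$ and $\sum a_j=0$, on which $E_{jl}$ acts by $x_j\partial_l$. For $\fk=\fsp_{2n}$ and $\mu\in(\C\setminus\Z)^n$, let $F(\mu)$ be the span of the $x^{\mu+a}$ with $\sum a_j$ even, on which $\fk$ acts by quadratic elements of the Weyl algebra. We use the following results.

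(F1) Every simple cuspidal $\fk$-module is a submodule of the tensor product of some $F(\mu)$ with a finite-dimensional module \cite{BL1,BL2}.

(F2) The category of cuspidal $\fsp_{2n}$-modules, $n\ge2$, is semisimple \cite{BKLM}.

(F3) A cuspidal block of $\fsl_N$ is equivalent to the category of finite length $\C[[t]]$-modules if $N=2$, or if its central character is nonintegral or singular. Every other block is given by the Brauer line with $N$ vertices, defined in \S\ref{defs} below \cite{GS,MS}.

Let $\fk=\fsl_N$ and $c:=\sum\mu_j$. Multiplication and differentiation exhibit $F(\mu\pm\varepsilon_1)$ as quotients of $F(\mu)$ tensored with a finite-dimensional module. If $c\in\Z$, we use this to \emph{normalize} $\mu$: we require $c=-1$ for $N\ge3$, which makes the central character singular, and $c=-2$ for $N=2$.

Replacing each $\mu_j$ by $\mu_j+t/N$ gives a family over $\C[[t]]$ with the same weights. Its central character varies to first order, so the completed centre of $U(\fk)$ maps onto $\C[[t]]$. By (F3), this family is projective, with endomorphism ring $\C[[t]]$.

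Let $F$ be an outer tensor product of such families for $i\in J_A$, of modules $F(\mu)$ for $i\in J\setminus J_A$, and of trivial modules for the rest of $\fg_0$. Applying the above one factor at a time, we see that $F$ is a projective family with $\End F=R$, and that $\overline F:=F/\fm F$ is the only simple module in its block.

We say that a simple module $C\in\cC_J(\fg_0)$ is \emph{attached to $F$} if $\overline F$ is a subquotient of some $C\otimes E$. Equivalently, $C$ is a quotient of $F\otimes E^*$.

\begin{lem}\label{attached}
Every simple module in $\cC_J(\fg_0)$ is attached to some $F$. All simple subquotients of $\overline F\otimes E$ are attached to $F$. If one simple module is attached to both $F$ and $F'$, then the same simple modules are attached to $F$ and to $F'$.
\end{lem}
\begin{proof}
The first claim follows from (F1) and adjunction. Let $C$ be a subquotient of $\overline F\otimes E$ which is attached to $F'$. Then $\overline{F'}$ is a subquotient of some $\overline F\otimes E'$. Since $F'$ is projective, $\Hom(F'\otimes E'^*,\overline F)\ne0$. So $\overline F$ is a subquotient of $\overline{F'}\otimes E'^*$. The remaining claims follow.
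\end{proof}

\subsection{The generic fibre}\label{generic}
For $\fsl_N$, let $\nu$ be the first fundamental weight and let $F^+$ be the parabolic Verma module of highest weight $(c+t)\nu$. Take $E_{21},\dots,E_{N1}$ for the $f_j$, and $\xi=(\mu_j+t/N)_{j\ge2}$. For $\fsp_{2n}$, let $F^+$ be the module of even polynomials, and take $f_j=x_j^2$ and $\xi=\mu/2$. In both cases $\cD F^+$ is the family or module of \S\ref{degone}, since in the bases $f^av$ the two actions are given by the same polynomials in the exponents. Taking outer tensor products, we obtain a highest weight module $F^+$ over $\fg_0\otimes R$ with $\cD F^+\cong F$.

Let $\nu_i$ be the weight $\nu$ of $\fk_i$, and put
$$\tl:=\lambda+\sum_{i\in J_A}t_i\nu_i\qquad(\lambda\in\fh^*).$$
Let $\tl_0$ be the shifted highest weight of $F^+$. Its integral Weyl group $W'$ is the product of the groups $S_{N-1}$ for $i\in J_A$, $W(D_n)$ for $i\in J\setminus J_A$, and $W(\fk_i)$ for $i\notin J$. We call $\lambda$ \emph{dominant} if $(\lambda,\alpha^\vee)>0$ for all positive roots $\alpha$ of $W'$. We set $\Alt:=\sum_{w\in W'}\operatorname{sgn}(w)w$.

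If $\mu$ is dominant and $\mu-\lambda_0$ is an integral weight of $\fg_0$, then $\num L_0(\tm)=\Alt e^{\tm}$ by \cite{KW}. This applies to $F^+_K$ itself. The numerator of $F_K^+\otimes E$ is therefore $W'$-anti-invariant, so each of its block components is a multiple of one such $L_0(\tm)$. By the translation principle, every such $\mu$ occurs for some $E$. Hence $F_K\otimes E$ is a direct sum of modules
$$M_0(\mu):=\cD L_0(\tm),$$
which are absolutely simple by Lemma~\ref{loc}.

The $M_0(\mu)$ are pairwise non-isomorphic. Indeed, two of them have the same central character only if the weights differ by changing the sign of the last coordinate in factors $\fsp_{2n}$. That coordinate lies in $\frac12+\Z$, so the two supports lie in different cosets of $Q_0$.

\subsection{The base ring}\label{base}
Let $I\subset J_A$ be the set of factors with $c\in\Z$, and let $t_I:=\prod_{i\in I}t_i$. Let $\Gamma\subset W$ be generated by the reflections of those $\fk_i$, $i\in I$, which are isomorphic to $\fsl_2$. The $i$-th generator acts on $R$ by $t_i\mapsto-t_i$. We set
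$$S:=R^\Gamma.$$
This is again a power series ring in $r$ variables. We denote its field of fractions by $K'$.

A simple cuspidal $\fsl_2$-module is determined by its support and its central character. So the twist of $M_0(\mu)$ by the field automorphism $\gamma\in\Gamma$ is $M_0(\gamma\mu)$. It follows that $(F\otimes E)\otimes_SK$ is again a direct sum of modules $M_0(\mu)$.

\begin{lem}\label{linear}
Every homomorphism $\varphi:F\otimes E\to F\otimes E'$ is $S$-linear.
\end{lem}
\begin{proof}
By adjunction we may assume that $E$ is trivial. Then $\varphi$ lands in the component $Y$ of $F\otimes E'$ in the block of $F$. This component is projective, so $Y\cong F^k$. The completed centre of $U(\fg_0)$ maps onto $\End F$. Let $t_i'$ be the action on $Y$ of a central element which acts on $F$ by $t_i$. Then $\varphi t_i=t_i'\varphi$.

On a summand $M_0(\mu)$ of $Y_K$, the operator $t_i'$ acts by an element of $\fm$, and
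$$\tm=w\Big(\lambda_0+\sum t_i'\nu_i\Big)\quad\text{for some }w\in W.$$
Thus $\mu=w\lambda_0$ and $t_i\nu_i=t'_i\,w\nu_i$. We get $t_i'=t_i$, unless $\fk_i=\fsl_2$ and $w\nu_i=-\nu_i$. In that case $t_i'=-t_i$. Comparing supports gives $\mu-\lambda_0\in Q_0$, which then forces $i\in I$. So the elements of $S$ take the same values at $t'$ and at $t$.
\end{proof}

\subsection{A trace}
Let $Y=F\otimes E$ and $\varphi\in\End Y$. Denote by $\tr_\mu(\varphi)\in K$ the trace of $\varphi$ on the multiplicity space of $M_0(\mu)$ in $Y\otimes_SK$. We set
$$\tau_0(\varphi):=t_I^{-1}\sum_\mu d_0(\tm)\tr_\mu(\varphi).$$
Clearly $\tau_0(\varphi\psi)=\tau_0(\psi\varphi)$.

\begin{prop}\label{tau0}
Let $Y,Y'$ be families of the form $F\otimes E$.

(i) For $\varphi\in\End(Y\otimes E')$ one has $\tau_0(\varphi)=\tau_0(\tr_{E'}\varphi)$, where $\tr_{E'}$ is the partial trace.

(ii) The $S$-module $\Hom(Y,Y')$ is free of finite rank, and $\tau_0(\varphi\psi)$ is a perfect $S$-valued pairing between $\Hom(Y,Y')$ and $\Hom(Y',Y)$.
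\end{prop}
\begin{proof}
For (i) we work over $K$ and may take $Y=M_0(\mu)$. The class of $E'$ for which (i) holds for all $Y$ is closed under direct sums, tensor products and direct summands. If the factors in $J$ act trivially on $E'$, then (i)is Weyl's dimension formula. It remains to treat the natural module $V$ of $\fsl_N$ or of $\fsp_{2n}$.

The module $M_0(\mu)\otimes V$ is the sum of the $M_0(\mu+\eta)$ over those weights $\eta$ of $V$ for which $d_0(\tm+\eta)\ne0$. These summands have distinct central characters, so $\varphi$ is the action of a central element $z$. Its partial trace is the action of a central element $z'$. Viewed as polynomials in the shifted highest weight, $z$ and $z'$ satisfy
$$d_0(\mu)z'(\mu)=\sum_\eta d_0(\mu+\eta)z(\mu+\eta),$$
because this holds for finite-dimensional modules. This proves (i).

By (i) and adjunction, (ii) reduces to the case $Y=F$. Only the component $F^k$ of $Y'$ then contributes, so we may also take $Y'=F$. For $a\in\End F=R$ we have
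$$\tau_0(a)=\Tr_{K/K'}\big(a\,d_0(\tl_0)/t_I\big).$$
By our normalization, $d_0(\tl_0)$ is a unit times the product of the $t_i$ with $i\in I$ and $\fk_i\ne\fsl_2$. Hence $d_0(\tl_0)/t_I$ generates the inverse different of $R$ over $S$, and (ii) follows.
\end{proof}

\section{The symmetric order}

\subsection{Notation}\label{sector}
Fix $F$, and a coset of $Q$ which contains the support of some $F\otimes E$. Let $\cC\subset\cC_J$ consist of the modules supported in this coset whose $\fg_0$-composition factors are attached to $F$. For each $E$ such that $F\otimes E$ is supported in the coset, put
$$P^+(E):=\Ind(F^+\otimes E),\qquad P(E):=\Ind(F\otimes E)=\cD P^+(E).$$
The families $P(E)$ are projective. A simple $\fg$-module is a quotient of the module induced from any of its simple $\fg_0$-submodules. So Lemma~\ref{attached} shows that $\cC_J$ is a direct sum of categories of the form $\cC$, and that the $P(E)$ generate $\cC$.

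Let $\Lambda$ be the coset of $Q$ which contains the $\rho$-shifts of the weights of $P^+(E)/\fm P^+(E)$. Let $\Lambda^+$ be the set of dominant elements of $\Lambda$.

By adjunction, Lemma~\ref{linear} and Proposition~\ref{tau0}, homomorphisms between the $P(E)$ are $S$-linear and form free $S$-modules of finite rank. Hence every simple $L\in\cC$ has a projective cover $P_L$, which is a direct summand of some $P(E)$. We set
$$A:=\bigoplus_{L,L'}\Hom(P_L,P_{L'}).$$

\begin{thm}\label{main1}
(i) The category $\cC$ is equivalent to the category of finite length $A$-modules.

(ii) The algebra $A\otimes_SK$ is a direct sum of matrix algebras over $K$, indexed by $\Lambda^+$. The group $\Gamma$ permutes them according to its action on $\Lambda^+$.

(iii) Let $\tr_\lambda$ be the matrix trace on the summand indexed by $\lambda$. For a suitable choice of signs, the form
$$\tau:=t_I^{-1}\sum_{\lambda\in\Lambda^+}\pm\, d(\tl)\tr_\lambda$$
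is $S$-valued on $A$, and it pairs $\Hom(P_L,P_{L'})$ perfectly with $\Hom(P_{L'},P_L)$.
\end{thm}

We say that $\lambda$ \emph{belongs} to a block of $\cC$ if its matrix algebra lies in the corresponding summand of $A\otimes_SK$.

\begin{cor}\label{inj}
Let $\mathbb I$ be the injective hull of $\C$ over $S$. In the category of unions of modules from $\cC$, the injective hull of $L$ is $P_L\otimes_S\mathbb I$. It is a direct summand of a twisted localization $\cD(P^+(E)\otimes_S\mathbb I)$.
\end{cor}
\begin{proof}
By projectivity and (iii),
$$\Hom(P_{L'},P_L\otimes_S\mathbb I)=\Hom(P_{L'},P_L)\otimes_S\mathbb I=\Hom_S(\Hom(P_L,P_{L'}),\mathbb I).$$
So $P_L\otimes_S\mathbb I$ corresponds to the injective $A$-module with socle $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}(i), (ii)}\label{proof12}
Part (i) is the Morita equivalence given by $\bigoplus_L\Hom(P_L,-)$.

For $i\in J_A$, the $\fk_i$-module $\fg_1$ is a sum of copies of the natural module of $\fsl_N$ and its dual, or of copies of the vector representation of $\fso_3$ or $\fso_6$. Inspecting weights gives
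\begin{equation}\label{nonzero}
(\nu_i,\beta)\ne0\quad\text{for all }\beta\in\overline\Delta_1.
\end{equation}
So every $\tl$ is typical, and its linkage class is $W'\tl$.

Let $L(\tl)$ be a subquotient of $P^+(E)_K$. By linkage, its numerator is $D_1$ times a combination of the $e^{w\tl}$, $w\in W'$. By \S\ref{generic}, applied to its restriction to $\fg_0$, this numerator is $W'$-anti-invariant. Therefore
\begin{equation}\label{numL}
\lambda\in\Lambda^+,\qquad \num L(\tl)=D_1\Alt e^{\tl}.
\end{equation}
Distinct modules of this kind are unlinked, so $P^+(E)_K$ is semisimple.

Every $\lambda\in\Lambda^+$ occurs. Indeed, the multiplicity of $L(\tl)$ in $\Ind L_0(\tm)$ is the coefficient of $\Alt e^\lambda$ in $D_1\Alt e^\mu$. This coefficient is symmetric in $\lambda$ and $\mu$, and $D_1\Alt e^\lambda\ne0$.

By Lemma~\ref{loc}, the modules $M(\lambda):=\cD L(\tl)$ are absolutely simple. By \eqref{numL} they have distinct restrictions to $\fg_0$. The twist of $M(\lambda)$ by $\gamma\in\Gamma$ is a quotient of some $\Ind M_0(\mu)$, and its restriction identifies it as $M(\gamma\lambda)$. So each $P(E)\otimes_SK$ is a direct sum of modules $M(\lambda)$. Since $P(E)$ is finitely generated over $U(\fg)\otimes S$, the functor $\Hom$ commutes with this extension of scalars. This proves (ii).

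\subsection{Averaging}\label{average}
Let $X$ be a $\fg$-module which is a sum of finite-dimensional simple $\fg_0$-modules. For $x\in X$, let $x^\natural$ be its $\fg_0$-invariant component.

The top exterior power of $\fg_1$ is trivial, so induction and coinduction agree. Hence $(\Ind E)^{\fg}\cong E^{\fg_0}$. Choose an even element $v\in U(\fg)$ whose image spans $(\Ind\C)^\fg$, and define
$$\Av:X\to X^\fg,\qquad \Av(x):=v\,x^\natural.$$
This map is natural in $X$. If $x$ lies in a nontrivial simple $\fg_0$-submodule $E$, then $\Av$ vanishes on $U(\fg)x$, because $\Ind E$ has no invariants. If $x$ is $\fg_0$-invariant, then $(\fg x)^\natural=0$, because $\fg_1^{\fg_0}=0$. So $\Av$ factors through the coinvariants $X_\fg$. Checking on the modules $\Ind E$, we find that
\begin{equation}\label{av}
\Av:X_\fg\to X^\fg\ \text{ is bijective if $X$ is induced from $\fg_0$}.
\end{equation}

We need $\Av(z)$ for $z$ in the centre of $U(\fg_0)$, where $\fg$ acts on $U(\fg)$ by $\ad$. This element is central in $U(\fg)$, and we view it as a polynomial in $\lambda$. Put
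$$\prod_{\beta\in\Delta_1^+}(e^{\beta/2}-e^{-\beta/2})=\sum_\eta s_\eta e^\eta,\qquad
p_z(\lambda):=\sum_\eta s_\eta\, d_0(\lambda+\eta)\,z(\lambda+\eta).$$

\begin{lem}\label{ghost}
There is a constant $C\ne0$, independent of $z$, such that $d\cdot\Av(z)=C\,p_z$ as rational functions on $\fh^*$.
\end{lem}
\begin{proof}
Let $L=L(\lambda)$ be finite-dimensional and typical, with even highest weight vector. On $\End_\C L$, the map $\Av$ is an invariant linear functional, so it is a multiple $k$ of the supertrace. By Kac's character formula,
$$\Av(z)(\lambda)=k\,\frac{p_z(\lambda)}{d_0(\rho_0)},\qquad
\Av(\sigma)=k\dim L=k\,2^{|\Delta_1^+|}\frac{d_0(\lambda)}{d_0(\rho_0)}.$$
On the other hand, $\Av(\sigma)=\sigma T$, where $T\in U(\fg)$ is obtained by applying $v$ to $1$ in the twisted adjoint action. By \cite{G1}, $T$ acts on the highest weight vector by a fixed nonzero multiple of $d_1(\lambda)$. Eliminating $k$ gives the identity on a Zariski dense set.
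\end{proof}

\subsection{Proof of Theorem~\ref{main1}(iii)}
Let $P,P'$ be families of the form $P(E)$. Let $\cL(P,P')$ be the sum of the finite-dimensional simple $\ad\fg_0$-submodules of $\Hom_S(P,P')$. This is a $\fg$-module, and its invariants are $\Hom(P,P')$. It is induced from $\fg_0$. Indeed, if $P'=\Ind Y$, the natural map $\Ind\cL(P,Y)\to\cL(P,P')$ respects the PBW filtrations and is bijective on the graded pieces.

For $a\in\cL(P,P)$, put $\Theta(a):=\tau_0(\sigma a^\natural)$. We claim that $\Theta(ab)$ is a supersymmetric pairing of $\cL(P',P)$ with $\cL(P,P')$, which is perfect between dual $\fg_0$-isotypic components.

To see this, let $a_j$ and $b_j$ be dual bases of simple $\fg_0$-submodules of these two spaces. They define $\fg_0$-maps $P\to P'\otimes E$ and $P'\otimes E\to P$. One composite is $\sum a_jb_j$, and the partial trace of the other is $\sum b_ja_j$. The claim now follows from Proposition~\ref{tau0}. The sign comes from moving $\sigma$ past $b_j$.

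The elements of $\fg$ act on $P$ by operators in $\cL(P,P)$, so the pairing is $\fg$-invariant. It therefore identifies $\cL(P,P')^\fg$ with the $S$-dual of $\cL(P',P)_\fg$. Using \eqref{av}, define
$$\tau:\End P\to S,\qquad \tau(\Av a):=\Theta(a).$$
If $\varphi\in\Hom(P,P')$ and $\psi=\Av(a)\in\Hom(P',P)$, then
$$\tau(\psi\varphi)=\Theta(a\varphi)=\Theta(\varphi a)=\tau(\varphi\psi).$$
So $\tau$ is a trace, and the resulting pairings are perfect.

By (ii), $\tau=\sum c_\lambda\tr_\lambda$ for some $c_\lambda\in K$. Let $\epsilon$ be a projection of $P\otimes_SK$ onto one copy of $M(\lambda)$, and take $a=z\epsilon$ with $z$ central in $U(\fg_0)$. By \eqref{numL},
$$c_\lambda\Av(z)(\tl)=\tau_0(\sigma z\epsilon)=\pm\, t_I^{-1}p_z(\tl),$$
where the sign is the parity of the highest weight.

This expression is nonzero for some $z$. Indeed, it is a sum over the $\fg_0$-summands $M_0(\mu)$ of $M(\lambda)$, and cancellation for all $z$ could occur only between summands with equal central characters. By \S\ref{generic}, their weights differ by an odd multiple of $\delta_n$, where $2\delta_n$ is a long root of a factor $\fsp_{2n}$. (There is at most one such factor, as $r\ge1$.) Such a multiple lies in $Q$ only if $\delta_n$ is an odd root. The two summands then have opposite parities and opposite values of $d_0$, so their contributions add.

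Now Lemma~\ref{ghost} gives $c_\lambda=\pm C^{-1}t_I^{-1}d(\tl)$. Rescaling $\tau$ completes the proof.\qed

\section{Representation type}

\subsection{Notation}\label{defs}
If $r=1$, we write $\fk=\fsl_N$ for the factor in $J_A$, and we drop the index from $t$ and $\nu$. Recall that $c\in\Z$ means that the central characters of $\fk$ occurring in $\cC$ are integral.

We define the \emph{Brauer defect} $\kappa(\lambda)$ of $\lambda\in\Lambda^+$ as follows. We set $\kappa(\lambda):=\atyp\lambda+1$ if
\begin{itemize}
\item $N\ge3$ and $c\in\Z$, and
\item no root of $\fk$ is orthogonal both to $\lambda$ and to all isotropic roots orthogonal to $\lambda$.
\end{itemize}
In all other cases we set $\kappa(\lambda):=\atyp\lambda$.

Let $\cG$ be a locally finite graph without loops, with a cyclic order on the edges at each vertex. Its \emph{Brauer quiver} has the edges of $\cG$ as nodes. Each vertex of $\cG$ contributes an oriented cycle through the incident edges. The relations say that two arrows from different cycles compose to zero. A category is \emph{given by} $\cG$ if it is equivalent to the category of finite-dimensional nilpotent representations of this quiver with relations.

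We call $\cG$ a \emph{Brauer line} if it is a path, finite or infinite. For the two-sided infinite line we get
\begin{equation}\label{line}
\cdots\underset{y}{\overset{x}{\rightleftarrows}}\bullet\underset{y}{\overset{x}{\rightleftarrows}}\bullet\underset{y}{\overset{x}{\rightleftarrows}}\bullet\underset{y}{\overset{x}{\rightleftarrows}}\cdots,\qquad x^2=y^2=0.
\end{equation}
For the one-sided infinite line we get
\begin{equation}\label{ray}
{\scriptstyle z}\circlearrowright\bullet\underset{y}{\overset{x}{\rightleftarrows}}\bullet\underset{y}{\overset{x}{\rightleftarrows}}\bullet\underset{y}{\overset{x}{\rightleftarrows}}\cdots,\qquad x^2=y^2=xz=zy=0.
\end{equation}
These categories are tame. Their indecomposable objects are the string and band modules of \cite{BR}.

\begin{thm}\label{main2}
Let $\mathcal B$ be a block of $\cC$, and let $\lambda\in\Lambda^+$ belong to $\mathcal B$. If $r\ge2$, then $\mathcal B$ is wild. If $r=1$, the following holds.

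(i) If $\kappa(\lambda)\ge2$, then $\mathcal B$ is wild.

(ii) If $\kappa(\lambda)=0$, then $\mathcal B$ is equivalent to the category of finite length $\C[[t]]$-modules.

(iii) If $\kappa(\lambda)=1$ and $\lambda$ is typical, then $\mathcal B$ is given by the Brauer line with $N$ vertices.

(iv) Let $\kappa(\lambda)=1$ and $(\lambda,\beta)=0$ with $\beta\in\overline\Delta_1$. If some element of $W'\times\Gamma$ maps $\lambda+\Z\beta$ to itself and reverses its direction, then $\mathcal B$ is described by \eqref{ray}. Otherwise $\mathcal B$ is described by \eqref{line}.
\end{thm}

We prove (iv) in Section~\ref{defectone} and the other assertions in this section.

\subsection{Vertices}
Let $r=1$. We call the elements of $\Lambda^+/\Gamma$ \emph{vertices}. By Theorem~\ref{main1}(ii), $A\otimes_SK'$ is a direct sum of simple algebras $A_v$, one for each vertex $v=\Gamma\lambda$. The centre $K_v$ of $A_v$ is $K'$ if $\Gamma$ fixes $\lambda$, and it is $K$ otherwise. The Brauer group of $K_v$ is trivial, so $A_v$ is a matrix algebra. Let $\varpi_v$ be a uniformizer of $K_v$.

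For an $S$-submodule $X$, put $X^\perp:=\{a\mid\tau(aX)\subset S\}$. Theorem~\ref{main1}(iii) says that $A^\perp=A$.

Recall that a hereditary order $H\subset A_v$ is the stabilizer of a chain of lattices, and that $\rad H$ moves each lattice into the next one. The dual of $H$ with respect to the matrix trace is $\varpi_v^{-1}\rad H$.

\begin{lem}\label{defect}
Let $H\subset A_v$ be a hereditary order, where $v=\Gamma\lambda$. Then, inside $A_v$,
$$H^\perp=\varpi_v^{\kappa(\lambda)-1}\rad H,\qquad(\rad H)^\perp=\varpi_v^{\kappa(\lambda)-1}H.$$
\end{lem}
\begin{proof}
Let $n_0$ and $n_1$ be the numbers of roots orthogonal to $\lambda$ in $\overline\Delta_0^+$ and in $\overline\Delta_1^+$. By (R1) and dominance, a root counted by $n_0$ is a root $\varepsilon_1-\varepsilon_j$ of $\fk$, and its existence forces $c\in\Z$. Dominance also gives $n_0\le1$. By \eqref{nonzero}, $d(\tl)$ has order $n_0-n_1$ in $t$.

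It follows that the two formulas hold with $\kappa(\lambda)$ replaced by
$$k=\begin{cases}
n_1&\text{if }c\notin\Z,\\
n_1-n_0+1&\text{if }c\in\Z,\ N\ge3,\\
n_1&\text{if }c\in\Z,\ N=2,\ n_0=0,\\
n_1/2&\text{if }c\in\Z,\ N=2,\ n_0=1.
\end{cases}$$
In the third case $t_I^{-1}$ is absorbed by the different of $K/K'$. In the fourth case $\varpi_v=t^2$.

We check that $k=\kappa(\lambda)$. By (R2), two roots counted by $n_1$ are orthogonal unless they are exchanged, up to sign, by the reflection in a root $\alpha$ counted by $n_0$. If there is no such $\alpha$, or if $\alpha$ is orthogonal to all roots counted by $n_1$, then $n_1=\atyp\lambda$.

Otherwise there is exactly one pair $\beta,\pm r_\alpha\beta$. Indeed, a root orthogonal to both members of a pair is orthogonal to $\alpha$. In this case $n_1=\atyp\lambda+1$. If $N=2$ and $n_0=1$, then by \eqref{nonzero} all roots counted by $n_1$ are paired, so $n_1=2\atyp\lambda$. In each case $k=\kappa(\lambda)$.
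\end{proof}

\subsection{Wild blocks}
We use the following theorem of Drozd \cite{D}, see also \cite{BD}. Let $B$ be a local $\C$-algebra which is finite and free over a power series ring in at least one variable. If the category of finite-dimensional $B$-modules is not wild, then $B$ is contained in a hereditary order $H$ with $\rad H=\rad B$. In particular, $B$ then has Krull dimension one.

Take $B=\End P_L$ with $L\in\mathcal B$. It is obtained from $A$ by cutting with an idempotent, so $\mathcal B$ is wild if $B$ is, see \cite[I.4.7]{E}. This settles the case $r\ge2$.

Let $r=1$ and $v=\Gamma\lambda$, and choose $L$ such that $B$ has nonzero projection to $A_v$. Assume that $B$ is not wild. Then $\rad H\subset B$, so $B=B^\perp\subset(\rad H)^\perp$. Lemma~\ref{defect} applies equally to the matrix algebra cut out of $A_v$ by our idempotent. It shows that the $v$-component of $1\in B$ lies in $\varpi_v^{\kappa(\lambda)-1}H$. Hence $\kappa(\lambda)\le1$. This proves (i).

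\subsection{Proof of Theorem~\ref{main2}(ii), (iii)}
Let $\kappa(\lambda)=0$, and let $H\subset A_v$ be a maximal order containing the projection of $A$. Then $H=H^\perp\subset A^\perp=A$. So $H$ is a direct factor of $A$, which proves (ii).

In case (iii) we have $N\ge3$. Then all odd roots of $\fg$ are isotropic, so $\lambda$ is strongly typical. By \cite{G2}, suitable summands of restriction and induction give an equivalence of $\mathcal B$ with a block of $\cC_J(\fg_0)$, and hence with a cuspidal block of $\fsl_N$. By Lemma~\ref{defect}, a maximal order in $A_v$ is not self-dual. So the first alternative in (F3) does not occur, and (iii) follows.

\section{Atypical blocks of Brauer defect one}\label{defectone}

In this section $r=1$, $\kappa(\lambda)=1$, and $(\lambda,\beta)=0$ for an isotropic root $\beta$. In particular $\atyp\lambda=1$.

\subsection{The linkage class}\label{class}
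Let $\widehat W$ be the integral Weyl group of $L(\lambda)$. It equals $W'$ if $c\notin\Z$, and $W'\,W(\fk)$ if $c\in\Z$. By (R1) and (R2), the linkage class of $\lambda$ is the union of the \emph{lines} $w(\lambda+\Z\beta)$, $w\in\widehat W$. Let $X$ be the set of vertices in this class.

By \S\ref{chars}, each $P^+(E)$ splits according to linkage classes. These classes are $\Gamma$-stable, so there are no homomorphisms between the localizations of different pieces. Hence all vertices of $\mathcal B$ lie in $X$. We need three further properties.

(a) Every vertex in $X$ has Brauer defect one.

(b) The lines which meet $\Lambda^+$ lie in one orbit of $W'\times\Gamma$.

(c) A point of $\Lambda^+$ in the class lies either on one line, or on two lines exchanged by an element of $\Gamma$ which fixes the point.

If $N=2$ or $c\notin\Z$, then $\kappa=\atyp$ and $\widehat W=W'\times\Gamma$, so (a) and (b) are clear.

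Otherwise some root $\alpha$ of $\fk$ is orthogonal to $\lambda$ and to $\beta$. Let $\mu=w(\lambda+j\beta)\in\Lambda^+$. Then $\pm w\alpha$ are the only roots in $\overline\Delta_0$ orthogonal to $\mu$. Since $\atyp\mu=1$, (R2) shows that $\pm w\beta$ are the only isotropic roots orthogonal to $\mu$. This gives (a). Neither $\alpha$ nor $w\alpha$ is a root of $W'$, so $w\in W'\cup W'r_\alpha$. As $r_\alpha$ fixes $\lambda+\Z\beta$ pointwise, (b) follows.

Property (c) follows from (a) and the computation of $n_1$ in Lemma~\ref{defect}.

For a vertex $v=\Gamma\mu$, let $M_v$ be the reduction modulo $t$ of an $R$-lattice in $M(\mu)$.

\begin{prop}\label{graph}
The block $\mathcal B$ is given by a connected bipartite graph $\cG$. Its vertices are the vertices of $\mathcal B$, and its edges are the simple modules of $\mathcal B$. The composition factors of $M_v$ are the edges at $v$, each occurring once.
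\end{prop}
\begin{proof}
Replace $A$ by its summand corresponding to $\mathcal B$. For each vertex $v$, choose an $A$-stable lattice $Y$ over the valuation ring of $K_v$ in the simple $A_v$-module. Choose a composition series of $Y/\varpi_vY$, and let $H_v$ be the stabilizer of the resulting chain of lattices. Put $H:=\bigoplus H_v$. Then $A\subset H$ and $\rad A\subset\rad H$. By Lemma~\ref{defect},
$$\rad H=H^\perp\subset A^\perp=A,$$
so $\rad A=\rad H$.

Modulo $S$, the form $\tau$ induces a nondegenerate $\C$-valued trace on the semisimple algebra $\overline H:=H/\rad H$. The subalgebra $A/\rad A$ is its own orthogonal complement in $\overline H$. It is spanned by the primitive idempotents $e$ of $A$ corresponding to the $P_L$. Therefore
$$e\overline He'=0\quad(e\ne e'),\qquad \dim e\overline He=2.$$
So $\overline H$ is commutative, and each $e$ is the sum of two of its minimal idempotents.

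All minimal idempotents in $H_v/\rad H_v$ have the same nonzero trace $a_v$. The trace of $e$ in $\overline H$ is zero. So the two summands of $e$ lie at vertices $v,v'$ with $a_v=-a_{v'}$. We join these vertices by an edge, and obtain a bipartite graph.

Since $\overline H$ is commutative, each $H_v$ is the completed path algebra of an oriented cycle. The algebra $A$ is obtained from $H$ by gluing idempotents in pairs and keeping the radical. This is the completed algebra of the Brauer quiver of $\cG$. The last assertion is read off from the chain of lattices.
\end{proof}

\subsection{Classes of modules}\label{classes}
Define an operator $\pi$ on formal sums of exponentials. If $c\notin\Z$, put $\pi:=1$. If $c\in\Z$, put
$$\pi:=1-\frac1{N!}\sum_{w\in W(\fk)}\operatorname{sgn}(w)w.$$

Consider the simple subquotients of the modules $(F^+/tF^+)\otimes E$. Their numerators are $W'$-anti-invariant. The functor $\cD$ kills exactly those on which $\fk$ acts locally finitely, and $\pi$ kills the numerators of these. By Mathieu's classification \cite{M}, $\cD$ sends the others to pairwise non-isomorphic simple modules. Hence the rule
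$$[\cD Y]:=\pi(\num Y)$$
defines an additive function on $\cC$, which depends only on the $\fg_0$-composition factors.

By \eqref{numL}, for $v=\Gamma\mu$ we have
$$[M_v]=D_1n_v,\qquad n_v:=\pi\Alt e^\mu.$$
For $v\in X$, the element $n_v$ is the average of $\Alt e^\mu$ over $\Gamma$. (For $N\ge3$ and $c\in\Z$, this holds because $\mu$ is fixed by a reflection of $\fk$.) So the support of $n_v$ is exactly the orbit $(W'\times\Gamma)\mu$.

\begin{lem}\label{sums}
Let $g=\sum g_\mu e^\mu$ be a formal sum, supported on finitely many sets $\mu+\Z\gamma\subset\Lambda$ with $\gamma\in\overline\Delta_1^+$.

(i) If $D_1g$ is a finite sum, then $g_{\mu+\gamma}=-g_\mu$ at all but finitely many points of each of these sets.

(ii) If $D_1g=0$, then $g$ is a linear combination of the sums $\sum_{j\in\Z}(-1)^je^{\mu+j\gamma}$.
\end{lem}
\begin{proof}
Write $g=\sum_\gamma g^\gamma$, where $g^\gamma$ is supported on lines of direction $\gamma$. Distinct positive odd roots are not proportional. So the supports of the series $D_1g^\gamma$ have finite pairwise intersections, and each $D_1g^\gamma$ is finite.

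Put $u^\gamma:=(1+e^\gamma)g^\gamma$. Order the lines of direction $\gamma$ by a generic real linear form vanishing on $\gamma$. For this order, $D_1/(1+e^\gamma)$ has a single leading monomial. If $u^\gamma$ were infinite, the highest line on which it is infinite would make $D_1g^\gamma$ infinite. So $u^\gamma$ is finite, which is (i).

If $D_1g=0$, then $\sum_\gamma u^\gamma/(1+e^\gamma)=0$ as a rational function. The denominators are pairwise coprime, so $u^\gamma=(1+e^\gamma)h^\gamma$ with $h^\gamma$ finite and $\sum h^\gamma=0$. Thus $g=\sum(g^\gamma-h^\gamma)$, and each summand is killed by $1+e^\gamma$.
\end{proof}

\subsection{The graph is an infinite line}\label{isline}
Let $\epsilon_v=\pm1$ define the bipartition of $\cG$. Each edge has one end of each sign. So $g:=\sum_{v\in\cG}\epsilon_vn_v$ satisfies $D_1g=0$. The sums involved are locally finite, since a simple $\fg_0$-module occurs in only finitely many $M_v$.

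By Lemma~\ref{sums}(ii), $g$ is a nonzero combination of alternating sums along lines of the linkage class. It is $W'$-anti-invariant and $\Gamma$-invariant. By (b), every line which meets $\Lambda^+$ occurs in $g$ with a nonzero coefficient. By (c), every vertex of $X$ then occurs in $g$. Hence the vertex set of $\cG$ is $X$, which is infinite.

Every simple module of $\mathcal B$ is the twisted localization of a simple subquotient of some $P^+(E)/tP^+(E)$. It is self-dual by Lemma~\ref{loc}. So every arrow of the Brauer quiver has an opposite arrow.

Suppose that a vertex $v$ has edges $e_1,\dots,e_k$, in cyclic order, with $k\ge3$. The arrow $e_{j+1}\to e_j$ does not come from $v$. It must come from a second common end of $e_j$ and $e_{j+1}$. Then all the $e_j$ join $v$ to one vertex $v'$, and they exhaust the cycle at $v'$. So $\cG$ has two vertices, a contradiction. Thus $\cG$ is a one-sided or a two-sided infinite line.

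\subsection{The case when the line is reversed}
Assume that an element of $W'\times\Gamma$ reverses $\lambda+\Z\beta$. Then either half of any line which meets $\Lambda^+$ represents all but finitely many vertices of $X$.

Suppose that $\cG$ is two-sided. Removing an edge $L$ leaves two infinite sets of vertices $X_1$ and $X_2$, and
$$[L]=\pm D_1\sum_{v\in X_i}\epsilon_vn_v\qquad(i=1,2).$$
By Lemma~\ref{sums}(i), each $X_i$ contains all but finitely many vertices of $X$. This is impossible, so $\cG$ is one-sided.

\subsection{The case when the line is not reversed}
Call the value of a weight on the first fundamental coweight of $\fk$ its \emph{height}. The group $W'$ preserves heights. By \eqref{nonzero}, we may choose the triangular decomposition of $\fg$ so that the positive isotropic roots are those of positive height. This does not change $\Lambda^+$. We take $\beta$ positive and set
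$$g:=\Alt\sum_{j\ge0}(-1)^je^{\lambda-j\beta}.$$
We first show that
\begin{equation}\label{half}
D_1g=\sum_\mu a_\mu\num L(\mu),
\end{equation}
where the sum is finite and involves only weights $\mu\in\Lambda^+$ linked to $\lambda$.

The numerators of the modules in $\cO$ with a given central character span a $W$-stable group. Indeed, let $L$ be simple and let $\alpha$ be a simple root of $\fg_0$. If the root vector $f_\alpha$ of weight $-\alpha$ is locally nilpotent on $L$, then $r_\alpha\num L=-\num L$. Otherwise $r_\alpha\num L$ is the numerator of $L[f_\alpha^{-1}]/L$ twisted by $r_\alpha$. This is the twisting functor, see \cite{CM}.

If $\beta$ is simple in some base, then $D_1e^\lambda/(1+e^{-\beta})$ is the numerator of a parabolic Verma module. Every isotropic root is conjugate under $W$ to such a root, up to sign. So $D_1g$ has a finite expansion \eqref{half} in which all $\mu$ have the central character of $\lambda$.

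Now consider the series whose heights are bounded above and which have finitely many terms of each height. The group $W'$ acts on these series, and multiplication by $D_1$ is injective on them. We have $\num L(\mu)=D_1g_\mu$, where $g_\mu$ is such a series, equal to $e^\mu$ plus lower terms linked to $\mu$. Hence $g=\sum a_\mu g_\mu$, and only weights linked to $\lambda$ occur.

If $\mu\in\Lambda^+$, then $L(\mu)$ is a subquotient of some $P^+(E)/tP^+(E)$ by \S\ref{proof12}. So $g_\mu$ is $W'$-anti-invariant. The sum of the terms $a_\mu g_\mu$ with $\mu\notin\Lambda^+$ is therefore anti-invariant as well. A maximal weight occurring in it would be dominant, so there are no such terms. This proves \eqref{half}.

Suppose that $\cG$ is one-sided. Summing along $\cG$ from its end vertex, we express the class of each simple module of $\mathcal B$ as a finite combination of the $[M_v]$. Each $\cD L(\mu)$ in \eqref{half} is either zero or a composition factor of $M_{\Gamma\mu}$. Applying $\pi$ to \eqref{half}, we get
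$$D_1\,\pi g=D_1g'\qquad\text{with $g'$ a finite sum}.$$
By Lemma~\ref{sums}(ii), $\pi g-g'$ is a combination of alternating sums along complete lines.

No element of $W'\times\Gamma$ reverses $\lambda+\Z\beta$. An element which preserves this line and its direction fixes it pointwise, so it is trivial by dominance and \eqref{nonzero}. Thus, for large $j$, the coefficient of $e^{\lambda-j\beta}$ in $\pi g-g'$ is nonzero, while the coefficient of $e^{\lambda+j\beta}$ is zero. This is a contradiction. So $\cG$ is two-sided, and the proof of Theorem~\ref{main2} is complete.\qed

\section{The individual superalgebras}\label{examples}

Take for $J$ the set of all simple factors of $\fg_0$, so that $\cC_J$ is the category of cuspidal modules. Counting the factors of type $A$, we obtain the following from Theorem~\ref{main2}.

\begin{cor}
(i) All cuspidal blocks are wild for $\osp(3|2)$, $\osp(4|2n)$, $\osp(6|2)$ and $D(2,1,a)$, and for $\fsl(m|n)$ and $\fgl(n|n)$ with $m,n\ge2$.

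(ii) All cuspidal blocks are tame for $\osp(1|2)$, $\fsl(2|1)$, $\osp(5|2)$, and $\osp(3|2n)$ with $n\ge2$. The typical blocks are described by $\C[[t]]$, and the atypical blocks by \eqref{line} or \eqref{ray}.

(iii) For $\fsl(m|1)$ with $m\ge3$, and for $\osp(6|2n)$ with $n\ge2$, a cuspidal block is tame if and only if $\kappa\le1$. The tame atypical blocks are described by \eqref{line}.
\end{cor}
\begin{proof}
In (i) we have $r\ge2$. In (ii) we have $r=1$ and $N=2$, and the atypicality is at most one. In (iii) we have $r=1$ and $\Gamma$ is trivial. The group $W'$ fixes $\nu$, so by \eqref{nonzero} it reverses no line.
\end{proof}

\subsection{Example: $\osp(3|2n)$, $n\ge2$}
The weights in $\Lambda^+$ have the form
$$\lambda=x\varepsilon+\sum_j y_j\delta_j,\qquad y_j\in\Z,\quad y_1>\dots>y_{n-1}>|y_n|.$$
Such a weight is atypical if $x=\pm y_j$ for some $j$. In this case $\Gamma$ changes the sign of $x$, and $W'=W(D_n)$. An element which reverses the line must change the signs of $x$ and of $y_j$, and preserve the other coordinates. Such an element exists exactly when $y_l=0$ for some $l\ne j$. In that case the block is described by \eqref{ray}, and otherwise by \eqref{line}.

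\subsection{Example: $\osp(5|2)$}
Here $\lambda=x_1\varepsilon_1+x_2\varepsilon_2+y\delta$ with $x_1,x_2>0$, where one of the $x_i$ lies in $\Z$ and the other in $\frac12+\Z$. The group $W'$ changes the signs of the $x_i$. The group $\Gamma$ is nontrivial exactly when $y\in\frac12+\Z$. The weight is atypical if $y=\pm x_i$ for some $i$. Its block is then described by \eqref{line} if $y\in\Z$, and by \eqref{ray} if $y\in\frac12+\Z$.

\subsection{Remark}
The superalgebras $F(4)$, $G(3)$ and $\osp(m|2)$ with $m\ge7$ have no cuspidal modules. Theorem~\ref{main2} applies to them when $J$ consists of the factor $\fsl_2$. Their atypicality is at most one, so every block of $\cC_J$ is described by $\C[[t]]$, by \eqref{line} or by \eqref{ray}.

\end{document}
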